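\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\down}{\big\downarrow}

\title{Foulkes' Conjecture holds for almost all partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

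\begin{document}

\begin{abstract}
Foulkes' Conjecture predicts that the plethysm coefficients satisfy
$a^\lambda_{(n),(m)}\ge a^\lambda_{(m),(n)}$ whenever $m\le n$. We prove this
inequality for almost all partitions $\lambda$ of $mn$ with at most $m$ parts as
$m\to\infty$, uniformly in $m<n\le m^2$. This range includes $n=m+1$ and reaches
the range in which the conjecture is known. The result follows from an explicit
condition on the columns of $\lambda$, under which the inequality and its
generalisation by Vessenes hold with an exponential factor to spare. We also prove
both conjectures, for all constituents, after restriction from $S_{mn}$ to
$S_{mn-k}$ with $k\ge 6n\log_2 n$.
\end{abstract}

\maketitle

%-------------------------------------------------------------------------
\section{Introduction}

The actions of symmetric groups on set partitions are easy to describe, but their
characters are hard to decompose. For $c,d\in\N$, let $\rho^{(c)}_d$ be the
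permutation character of $S_{cd}$ on the partitions of $\{1,\dotsc,cd\}$ into $c$
blocks of size $d$. The multiplicity of the irreducible character $\chi^\lambda$ in
$\rho^{(c)}_d$ is the plethysm coefficient
$a^\lambda_{(c),(d)}=\langle s_{(c)}\circ s_{(d)},s_\lambda\rangle$. A conjecture
going back to Foulkes \cite{Foulkes} states that
\begin{equation}\label{eqn:foulkes}
a^\lambda_{(n),(m)}\ge a^\lambda_{(m),(n)}\qquad\text{for all } m\le n
\text{ and all }\lambda\vdash mn.
\end{equation}
Vessenes \cite{V} proposed the more general inequality
$a^\lambda_{(c),(d)}\ge a^\lambda_{(m),(n)}$ for every factorisation $mn=cd$ with
$m\le c\le n$.

Foulkes' Conjecture has been proved for $m\le 6$ \cite{T,DS,MN,McK,CIM,O1} and for
$m+n\le19$ \cite{EPW}. Brion \cite{Brion} proved it for $n$ sufficiently large in
terms of $m$, and a recent preprint of OpenAI \cite{O2} proves it for
$n\ge m(m-1)$. For arbitrary $m$ and $n$, it is known for special shapes, such as
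partitions with two parts (Hermite reciprocity) and partitions with a very long
first row \cite{Man,BP}. The conjecture is most delicate when $n$ is close to $m$.
As far as we know, no earlier result applies to a positive proportion of the
relevant partitions when $n=m+1$.

Since $a^\lambda_{(m),(n)}=0$ when $\lambda$ has more than $m$ parts, the relevant
partitions are those in the set $\cP_m(mn)$ of partitions of $mn$ with at most $m$
parts. Our main result is that almost all of them satisfy both conjectures, and
not for the trivial reason that the smaller coefficient vanishes.

\begin{thmA}
Let $A>0$ and $m<n\le m^2$. For all but a proportion $O(m^{-A})$ of the
partitions $\lambda\in\cP_m(mn)$, we have
\[ 0<a^\lambda_{(m),(n)}<a^\lambda_{(c),(d)}\qquad
\text{for every factorisation } mn=cd \text{ with } m<c\le n. \]
In particular, $a^\lambda_{(m),(n)}<a^\lambda_{(n),(m)}$ for these $\lambda$. The
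implied constant depends only on $A$.
\end{thmA}

Together with \cite{O2}, this shows that the proportion of $\lambda\in\cP_m(mn)$
violating \eqref{eqn:foulkes} is $O(m^{-A})$ uniformly over \emph{all} $n\ge m$.
None of our proofs depends on \cite{O2}. We derive Theorem A from the following
criterion, which can be read off the Young diagram.

\begin{thmB}
Fix an integer $q\ge20$, let $m$ be sufficiently large in terms of $q$, and let
$m<n\le m^2$. Suppose that $\lambda\in\cP_m(mn)$ satisfies the following.
\begin{enumerate}
\item At least $nm^{-2/5}$ columns of $\lambda$ have length $q$.
\item For some integer $h$ with $m^{2/3}\le h\le m/2$, at least $nm^{2/3}/h$
columns of $\lambda$ have length in $[h,m-h]$.
\end{enumerate}
Then $a^\lambda_{(m),(n)}>0$, and whenever $mn=cd$ with $m<c\le n$,
\[ a^\lambda_{(c),(d)}\ge \exp\big((c-m)\,m^{3/5}\big)\cdot a^\lambda_{(m),(n)}. \]
\end{thmB}

We do not prove Foulkes' Conjecture in full. Our method relies on a large gap
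between the two coefficients, and so it says nothing about shapes close to those
with two parts, for which \eqref{eqn:foulkes} is an equality. We do, however,
obtain a statement about all constituents at once by passing to a subgroup. Law
and Okitani \cite[Conjecture 5.15(ii)]{LO} conjectured, as a weakening of
\eqref{eqn:foulkes}, that the restriction of $\rho^{(n)}_m-\rho^{(m)}_n$ to
$S_{mn-1}$ is a genuine character. We prove this with more points fixed.

\begin{thmC}
Let $m<n$ and let $k$ be an integer with $6n\log_2n\le k\le mn$. Whenever $mn=cd$
with $m<c\le n$, the restriction of $\rho^{(c)}_d-\rho^{(m)}_n$ to $S_{mn-k}$ is a
genuine character.
\end{thmC}

For $n=m+1$, it is thus enough to fix $O(\sqrt N\log N)$ of the $N=mn$ points.

The coefficient $a^\lambda_{(c),(d)}$ is the dimension of the space of
$S_c$-invariants in a weight space whose dimension is the Kostka number
$K_{\lambda,(d^c)}$. One therefore expects it to be close to
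$K_{\lambda,(d^c)}/c!$. For fixed $c$, an asymptotic statement of this kind was
conjectured by Howe \cite{Howe} and established in \cite{KM,Ku}. Here $c$ grows
with $d$, and we replace the asymptotic formula by upper and lower bounds. A
character estimate for unitary groups controls every permutation that moves many
points. This yields many vectors fixed by a large subgroup $S_{c-2t}$, and an
interpolation argument converts these into $S_c$-invariants. The losses in these
steps are outweighed by the growth of Kostka numbers when one letter is added to
the alphabet.

\medskip

The article is organised as follows. Section~\ref{sec:prelims} fixes notation and
collects inequalities for Kostka numbers. Theorem C is proved in
Section~\ref{sec:restriction}. Sections~\ref{sec:characters}
and~\ref{sec:symmetrising} contain the character estimate and the interpolation
argument respectively. In Section~\ref{sec:main}, we deduce Theorem A from
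Theorem B and then prove Theorem B.

%-------------------------------------------------------------------------
\section{Preliminaries}\label{sec:prelims}

A composition is a finite sequence of non-negative integers. Compositions are
compared in the dominance order $\trianglelefteq$ after sorting their parts. A
composition is \emph{balanced} if its parts differ by at most one; it is then
dominated by every composition with the same size and number of parts. To
\emph{halve} a part $p$ is to replace it by the two parts $\lceil p/2\rceil$ and
$\lfloor p/2\rfloor$. We write $l(\lambda)$ for the number of parts of a partition
$\lambda$, and $|\sigma|$ for the number of points moved by a permutation $\sigma$.
Logarithms are natural unless a base is shown.

\subsection{Plethysms and weight spaces}
We refer to \cite[Chapter 8]{Fulton} for the following standard material. Let
$x_1,\dotsc,x_b$ be the columns of a $b\times b$ matrix of indeterminates. For
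$l(\lambda)\le b$, let $V^b_\lambda$ be the span of all products of minors of this
matrix in which each column of $\lambda$, of length $j$ say, contributes one
$j\times j$ minor taken from the first $j$ rows. Under linear substitutions of
$x_1,\dotsc,x_b$, this is the irreducible $\GL_b(\C)$-module with character
$s_\lambda$. The products $V^b_\mu\cdot V^b_\nu$ span $V^b_{\mu+\nu}$, and Weyl's
formula reads
\begin{equation}\label{eqn:weyl}
\dim V^b_\lambda=\prod_{1\le i<j\le b}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big).
\end{equation}

The weight space $V^b_\lambda[\alpha]$ consists of the elements of degree
$\alpha_j$ in $x_j$ for each $j$. Its dimension is the Kostka number
$K_{\lambda,\alpha}$. The group $S_b$ permutes the vectors $x_j$, and the Cauchy
decomposition gives (see \cite{Gay})
\begin{equation}\label{eqn:gay}
a^\lambda_{(c),(d)}=\dim V^c_\lambda[(d^c)]^{S_c}.
\end{equation}
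The polarisation operator $x_i\cdot\partial/\partial x_j$ preserves $V^b_\lambda$.
By the representation theory of $\mathfrak{sl}_2$, it is injective on
$V^b_\lambda[\alpha]$ if $\alpha_j>\alpha_i$. This fact also underlies the proof of
McKay's theorem in \cite{Ik}.

\subsection{Kostka numbers}
The number $K_{\mu,\alpha}$ does not depend on the order of the parts of $\alpha$,
and
\begin{equation}\label{eqn:dominance}
\alpha\trianglelefteq\beta\quad\Longrightarrow\quad K_{\mu,\alpha}\ge K_{\mu,\beta}.
\end{equation}
Let $K_b(\mu):=K_{\mu,\beta}$, where $\beta$ is a balanced composition of $|\mu|$
with $b$ parts. By \eqref{eqn:dominance}, this is the largest weight multiplicity
of $V^b_\mu$.

\begin{lemma}\label{lem:kostka}
Let $\mu\vdash M$ with $l(\mu)\le\min\{m,b\}$. Then
\begin{enumerate}
\item $\dim V^b_\mu\le(M+1)^b\,K_b(\mu)$;
\item $\dim V^{b+u}_\mu\le (M+1)^{mu}\dim V^b_\mu$ for all $u\in\N$;
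\item $K_b(\mu+\nu)\le b^{|\nu|}\,K_b(\mu)$ for every partition $\nu$ with
$l(\nu)\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $(M+1)^b$ weights, which gives (i). In \eqref{eqn:weyl}, the
factors with $j>b$ are at most $M+1$, and they equal 1 unless $i\le m$. This gives
(ii). For (iii), note that $V^b_{\mu+\nu}$ is a quotient of $V^b_\mu\otimes V^b_\nu$
and that $\dim V^b_\nu\le b^{|\nu|}$.
\end{proof}

The next lemma shows that a large Kostka number grows substantially when a
suitable part of the content is halved.

\begin{lemma}\label{lem:halving}
Let $\mu\vdash M$ with $l(\mu)\le m$, and let $\beta$ be a composition of $M$ with
$b$ parts. Suppose that $K:=K_{\mu,\beta}\ge2$ and set
$Z:=\log(K/2)/\log(mbM+1)$. Then halving some part of $\beta$ gives a composition
$\beta^*$ with
\[ K_{\mu,\beta^*}\ge \frac{2^{Z/b}}{2(M+1)}\cdot K. \]
\end{lemma}

\begin{proof}
A semistandard tableau $T$ of shape $\mu$ and content $\beta$ is determined by the
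$m\times b$ matrix whose $(i,j)$-entry counts the letters $j$ in row $i$. At most
$(mbM+1)^Z=K/2$ such matrices have at most $Z$ non-zero entries. Let $R_j(T)$ be
the number of rows of $T$ containing $j$. Then $\sum_jR_j(T)>Z$ for at least $K/2$
tableaux $T$, and for each of these $\frac1b\sum_j2^{R_j(T)}\ge2^{Z/b}$ by
convexity. Hence there is a letter $j$ with $\sum_T2^{R_j(T)}\ge 2^{Z/b}K/2$.

Now replace the letter $j$ by two consecutive letters $j'<j''$. In each row
containing $j$, we may change all occurrences to $j'$ or all to $j''$. Since no
column contains $j$ twice, the resulting tableaux are semistandard. We obtain
$\sum_T2^{R_j(T)}$ distinct tableaux, whose contents arise from $\beta$ by
splitting $\beta_j$ into two parts. There are at most $M+1$ such contents, and each
dominates the one in which $\beta_j$ is halved. The claim follows from
\eqref{eqn:dominance}.
\end{proof}

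%-------------------------------------------------------------------------
\section{Restrictions of Foulkes characters}\label{sec:restriction}

In this section we prove Theorem C. For rational combinations of characters, we
write $\phi\le\psi$ if every irreducible character has a non-negative coefficient
in $\psi-\phi$. Let $\zeta^\gamma$ be the Young permutation character indexed by a
composition $\gamma$. By Young's rule and \eqref{eqn:dominance}, we have
$\zeta^\gamma\ge\zeta^\delta$ whenever $\gamma\trianglelefteq\delta$.

Fix $m$, $n$ and $k$ as in Theorem C, let $N=mn$, and let $\down$ denote
restriction to $S_{N-k}$. Recording where the $k$ fixed points lie, we find for
every composition $\gamma$ of $N$ that
\[ \zeta^\gamma\down=\sum_\beta T_{\gamma,\beta},\qquad\text{where}\quad
T_{\gamma,\beta}:=\frac{k!}{\prod_i\beta_i!}\cdot\zeta^{\gamma-\beta}, \]
and $\beta$ runs over the compositions of $k$ with $\beta_i\le\gamma_i$ for all $i$.
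The hypothesis of Theorem C forces $n>m\ge 6$, so every integer $p\ge k/n$ satisfies
\begin{equation}\label{eqn:binomial}
\binom{p}{\lfloor p/2\rfloor}\ge\frac{2^p}{p+1}\ge\frac{n^6}{6\log_2n+1}\ge2n^3.
\end{equation}
Let $Y_b:=\zeta^\gamma\down$, where $\gamma$ is a balanced composition of $N$ with
$b$ parts.

\begin{lemma}\label{lem:free}
If $cd=N$ and $c\le n$, then $\frac12Y_c\le c!\cdot\rho^{(c)}_d\down\le2Y_c$.
\end{lemma}

\begin{proof}
Let $\gamma=(d^c)$, and let $\Sigma_z$ be the sum of the $T_{\gamma,\beta}$ for
which $\beta$ has exactly $z$ zero parts. Thus $Y_c=\sum_z\Sigma_z$.

The $S_{N-k}$-orbits on set partitions with $c$ blocks of size $d$ correspond to
the set partitions $\pi$ of the $k$ fixed points into at most $c$ blocks of size at
most $d$. If $\pi$ has $c-z$ blocks, then it is the partition into fibres of
exactly $c!/z!$ maps to $\{1,\dotsc,c\}$. If $\beta$ lists the fibre sizes of such
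a map, then the permutation character of the orbit is at most
$\zeta^{\gamma-\beta}$, with equality when $z=0$. Therefore
\begin{equation}\label{eqn:sandwich}
\Sigma_0\le c!\cdot\rho^{(c)}_d\down\le\sum_z z!\,\Sigma_z.
\end{equation}

Suppose that $\beta$ has $z\ge1$ zero parts. Its largest part $p$ is at least
$k/n$. Replace this part and one zero part by $\lceil p/2\rceil$ and
$\lfloor p/2\rfloor$. The result $\beta^*$ has $z-1$ zero parts and
$\gamma-\beta^*\trianglelefteq\gamma-\beta$, so
$T_{\gamma,\beta^*}\ge2n^3\,T_{\gamma,\beta}$ by \eqref{eqn:binomial}. Each
$\beta^*$ arises from at most $n^2$ compositions $\beta$. Hence
$\Sigma_z\le\Sigma_{z-1}/(2n)$, and so $z!\,\Sigma_z\le2^{-z}\Sigma_0$. It follows
that $\Sigma_0\le Y_c\le\sum_zz!\,\Sigma_z\le2\Sigma_0$, and \eqref{eqn:sandwich}
gives the result.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $m\le b<n$ and let $\gamma$ be a balanced composition of $N$ with $b$ parts.
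Each $\beta$ occurring in $\zeta^\gamma\down$ has a part $\beta_j\ge k/n$. Let
$\gamma^j$ and $\beta^j$ be obtained by halving the $j$th parts of $\gamma$ and
$\beta$. Then $\gamma^j-\beta^j$ refines $\gamma-\beta$, so
$T_{\gamma^j,\beta^j}\ge2n^3\,T_{\gamma,\beta}$ by \eqref{eqn:binomial}. For fixed
$j$ the map $\beta\mapsto\beta^j$ is injective, and so
\[ 2n^3\,Y_b\le\sum_{j=1}^b\zeta^{\gamma^j}\down\le n\,Y_{b+1}. \]
Thus $Y_c\ge(2n^2)^{c-m}Y_m$. Applying Lemma~\ref{lem:free} twice,
\[ \rho^{(c)}_d\down\ \ge\ \frac{(2n^2)^{c-m}\,m!}{4\,c!}\cdot\rho^{(m)}_n\down\
\ge\ \frac{(2n)^{c-m}}{4}\cdot\rho^{(m)}_n\down\ \ge\ \rho^{(m)}_n\down. \qedhere \]
\end{proof}

\begin{remark}
Harman's weak Foulkes conjecture \cite[Conjecture 4.4]{Harman} asserts that for
$m<n$, a multiset of size $mn$ has at least as many partitions into $n$ blocks of
size $m$ as into $m$ blocks of size $n$. These partitions are the orbits of a Young
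subgroup. Hence Theorem C proves the conjecture for every multiset in which at
least $6n\log_2n$ elements occur exactly once.\hfill$\lozenge$
\end{remark}

%-------------------------------------------------------------------------
\section{Characters of weight spaces}\label{sec:characters}

\subsection{A bound for unitary groups}
Exponential character bounds for unitary groups have been studied in
\cite{AGL,CE}. We need one which is effective for elements moving only a small
proportion of the coordinates. We derive it from the concentration of Haar measure,
in the following form. Here $\|\cdot\|$ is the Hilbert--Schmidt norm.

\begin{theorem}[{see \cite[Theorem 5.17]{Meckes}}]\label{thm:concentration}
There is an absolute constant $\kappa_0>0$ with the following property. Let
$b\ge3$, let $u$ be a Haar random element of $\U(b)$, and let
$F:\U(b)\to\mathbb{R}$ be $L$-Lipschitz with respect to $\|\cdot\|$. Then for all
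$y>0$,
\[ \mathbb{P}\big(|F(u)-\E F|\ge y\big)\le2\exp(-\kappa_0\,b\,y^2/L^2). \]
\end{theorem}

\begin{proposition}\label{prop:unitary}
There is an absolute constant $\kappa>0$ with the following property. Let
$b,h,w\in\N$ with $b\ge3$ and $w\le b$. Suppose that $l(\lambda)\le b$ and that at
least $w$ columns of $\lambda$ have length in $[h,b-h]$. Then for all $g\in\U(b)$,
\[ |s_\lambda(g)|\le3\exp\Big(-\kappa\,\frac{wh}{b}\,\big(b-|\tr g|\big)\Big)
\cdot\dim V^b_\lambda. \]
\end{proposition}

\begin{proof}
Set $s:=b-|\tr g|$ and $\kappa:=\min\{1/32,\kappa_0/64\}$. If $hs<32/\kappa_0$,
then the factor in front of $\dim V^b_\lambda$ exceeds 1 and there is nothing to
prove. So assume that $hs\ge32/\kappa_0$.

Let $v$ be a unit highest weight vector for a $\U(b)$-invariant inner product. By
Schur's lemma, $s_\lambda(g)/\dim V^b_\lambda=\E\langle u^{-1}gu\,v,v\rangle$.
Realising $v$ as a tensor product of highest weight vectors of exterior powers, we
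obtain
\[ \frac{s_\lambda(g)}{\dim V^b_\lambda}=\E\prod_j\Delta_j(u^{-1}gu). \]
Here $\Delta_j$ is the leading principal $j\times j$ minor, and $j$ runs over the
column lengths of $\lambda$, with multiplicity.

Let $X$ be the upper left $j\times j$ block of $u^{-1}gu$, let $Y$ be the block
below it, and set $F_j(u):=\|Y\|$. Since $X^*X+Y^*Y=I$, we have
$|\Delta_j(u^{-1}gu)|^2=\det(I-Y^*Y)\le\exp(-F_j(u)^2)$. We keep $w$ columns with
length in $[h,b-h]$, bound the other factors by 1, and apply the inequality of
arithmetic and geometric means. This gives
\begin{equation}\label{eqn:amgm}
\frac{|s_\lambda(g)|}{\dim V^b_\lambda}\le\max_{h\le j\le b-h}
\E\exp\big(-wF_j^2/2\big).
\end{equation}

Fix $j\in[h,b-h]$. The group $\U(b)$ acts irreducibly by conjugation on the
traceless matrices. So each off-diagonal entry of $u^{-1}gu$ has mean square
modulus $(b-|\tr g|^2/b)/(b^2-1)\ge s/b^2$. As $j(b-j)\ge hb/2$, we obtain
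$\E F_j^2\ge hs/(2b)$. The function $F_j$ is 2-Lipschitz, so by
Theorem~\ref{thm:concentration} its variance is at most
$8/(\kappa_0b)\le hs/(4b)$. Hence $\E F_j\ge\frac12\sqrt{hs/b}$. By the same
theorem,
\[ \mathbb{P}\Big(F_j\le\tfrac14\sqrt{hs/b}\Big)\le2\exp(-\kappa_0hs/64). \]
The expectation in \eqref{eqn:amgm} is therefore at most
$\exp(-whs/(32b))+2\exp(-\kappa_0hs/64)$. Since $w\le b$, this is at most
$3\exp(-\kappa whs/b)$.
\end{proof}

\begin{corollary}\label{cor:trace}
Under the hypotheses of Proposition~\ref{prop:unitary}, if $\sigma\in S_b$ fixes
the weight $\alpha$, then the trace of $\sigma$ on $V^b_\lambda[\alpha]$ has
absolute value at most $3\exp(-\kappa wh|\sigma|/b)\cdot\dim V^b_\lambda$.
\end{corollary}

\begin{proof}
The trace is the average of $z^{-\alpha}s_\lambda(z\sigma)$ over the diagonal
unitary matrices $z$, and $|\tr(z\sigma)|\le b-|\sigma|$.
\end{proof}

\subsection{Almost regular characters}
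Corollary~\ref{cor:trace} will not be strong enough to control permutations that
move few points. We eliminate these by multiplying by a polynomial in the number of
fixed points, as in the classical proof of the Burnside--Brauer theorem.

\begin{lemma}\label{lem:regular}
Let $b\ge2$ and $t\ge1$. Let $W$ be an $S_b$-module whose character $\psi$
satisfies $|\psi(\sigma)|\le b^{-3|\sigma|}\psi(1)$ whenever $|\sigma|>t$. Then
\begin{enumerate}
\item $\dim W^{S_b}\le 2b^t\,\psi(1)/b!$, and
\item if $t\le b$, then
$\dim W^{S_{b-t}}\ge\psi(1)\big/\big(2(2b+1)^t\,b!\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $b^s$ permutations move exactly $s$ points, so
\begin{equation}\label{eqn:tail}
\sum_{|\sigma|>t}2^{|\sigma|}|\psi(\sigma)|\le\psi(1)\sum_{s\ge2}(2/b^2)^s
\le\tfrac12\psi(1).
\end{equation}
Since at most $b^t$ permutations move at most $t$ points, (i) follows.

For (ii), let $f(\sigma):=\sum_{j=0}^t(-1)^j\binom{|\sigma|}{j}$. Then $f(1)=1$ and
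$|f(\sigma)|\le2^{|\sigma|}$. For $\sigma\ne1$ we have
$f(\sigma)=(-1)^t\binom{|\sigma|-1}{t}$, which vanishes if $|\sigma|\le t$. By
\eqref{eqn:tail}, we have $\langle f,\psi\rangle\ge\psi(1)/(2\,b!)$.

On the other hand, $\binom{|\sigma|}{j}$ is the sum over all $j$-subsets $I$ of
$\prod_{i\in I}(1-\delta_{i,\sigma(i)})$. Expanding these products, we see that $f$
is a signed sum of at most $\sum_{j\le t}\binom bj2^j\le(2b+1)^t$ functions, each
the indicator function of the pointwise stabiliser $H$ of a set of size at most
$t$. The inner product of such a function with $\psi$ is $(|H|/b!)\dim W^H$, which
lies between 0 and $\dim W^{S_{b-t}}$. Thus
$\langle f,\psi\rangle\le(2b+1)^t\dim W^{S_{b-t}}$.
\end{proof}

%-------------------------------------------------------------------------
\section{From partial to full symmetry}\label{sec:symmetrising}

Multiplying highest weight vectors is a standard way to obtain lower bounds for
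plethysm coefficients (see for instance \cite{Brion}). Here we multiply vectors
that are only partly symmetric, and then symmetrise the products. The aim of this
section is to show that little is lost in the process.

\begin{proposition}\label{prop:symmetrise}
Let $q\ge20$. There is a constant $C_q$ such that for every $c\ge2q$, some positive
integer $k\le C_qc^{1/9}$ has the following property. Let $t\le c/2$ be a positive
multiple of $q$, and let $\nu$ be the rectangular partition with $2kt/q$ columns of
length $q$. Then for all $d\ge k$ and $\mu\vdash cd-2kt$ with $l(\mu)\le c$,
\[ \dim V^c_\mu\big[((d-k)^{2t},d^{c-2t})\big]^{S_{c-2t}}
\le c^{2t}\cdot a^{\mu+\nu}_{(c),(d)}, \]
where $S_{c-2t}$ permutes the last $c-2t$ vectors.
\end{proposition}

The proof rests on an interpolation lemma. Let $y_1,\dotsc,y_{2q}$ be vector
variables with $q$ coordinates each. For a $q$-subset $A$ of
$\Omega:=\{1,\dotsc,2q\}$, let $[A]$ be the determinant of the vectors $y_i$ with
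$i\in A$, and let $\bar A:=\Omega\setminus A$. Let $E_k$ be the span of the products
of $2k$ such determinants which have degree $k$ in every $y_i$. Note that
$E_kE_{k'}\subseteq E_{k+k'}$.

Let $\mathbb{F}$ be the field of rational functions in $x_1,\dotsc,x_c$. In this
section, a \emph{tuple} is a sequence of distinct elements of $\{1,\dotsc,c\}$. For
$f\in\mathbb{F}\otimes E_k$ and a tuple $J=(j_1,\dotsc,j_{2q})$, let
$f(J)\in\mathbb{F}$ be obtained by substituting the first $q$ coordinates of
$x_{j_i}$ for $y_i$.

\begin{lemma}\label{lem:separate}
Let $q\ge20$ and $c\ge2q$. There is a positive integer $k\le C_qc^{1/9}$, where
$C_q$ depends only on $q$, such that for each tuple $J$ of length $2q$, some
$f\in\mathbb{F}\otimes E_k$ vanishes at every such tuple except $J$, and does not
vanish at $J$.
\end{lemma}

\begin{proof}
By symmetry we may take $J=(1,\dotsc,2q)$. We construct $f$ as a product of
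factors, none of which vanishes at $J$.

\smallskip
\noindent\textbf{(a) Rearrangements of $J$.} Let $J'=(\pi(1),\dotsc,\pi(2q))$ with
$1\ne\pi\in S_{2q}$. Choose $i$ with $\pi(i)\ne i$ and $j\in\Omega\setminus\{i,\pi(i)\}$.
Let $A$ be a $q$-subset containing $i$, $j$ and $\pi(j)$ but not $\pi(i)$. Then
$\pi(A)\notin\{A,\bar A\}$. Take any $q$-subset $B\notin\{A,\bar A\}$, and set
$f_A:=[A][\bar A]$ and $f_B:=[B][\bar B]$. The element
\[ f_B(J')\,f_A-f_A(J')\,f_B\ \in\ \mathbb{F}\otimes E_1 \]
vanishes at $J'$. Determinants on different sets of generic vectors are
non-associate irreducible polynomials. So $[A](J)$ divides $f_B(J')f_A(J)$ but not
$f_A(J')f_B(J)$, and the element does not vanish at $J$.

\smallskip
\noindent\textbf{(b) All other tuples.} For $\emptyset\ne I\subseteq\Omega$, let
$\cJ_I$ be the set of tuples whose entries meet $\Omega$ in exactly
$\Omega\setminus I$. Then $|\cJ_I|\le(2q)!\,c^{|I|}$. Let $\mathbb{F}_I$ be the
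subfield of $\mathbb{F}$ generated by the coordinates of the $x_j$ with
$j\notin I$. Every element of every $E_k$ takes values in $\mathbb{F}_I$ on $\cJ_I$.

Choose $B\subseteq\Omega$ of size $q+1$ with $|I\setminus B|=\min\{|I|,q-1\}$, and
regard the vectors indexed by $B$ as a projective frame of $\mathbb{P}^{q-1}$. The
affine coordinates in this frame of the vectors indexed by $I\setminus B$ give
$D:=(q-1)\,|I\setminus B|$ rational functions. Their values at $J$ are
algebraically independent over $\mathbb{F}_I$. Since $|I|\le2q$ and
$(q-1)^2\ge18q$, we have $D\ge9|I|$.

By Cramer's rule, each of these coordinates is a cross-ratio
$\pm[A_1][A_2]/([A_3][A_4])$ of degree zero in every $y_i$. Multiplying its
numerator and denominator by $[\bar A_3][\bar A_4]$, we write it as $g_s/g'_s$ with
$g_s,g'_s\in E_2$, for $1\le s\le D$. Let $L:=\lceil((2q)!\,c)^{1/9}\rceil$. The
$(L+1)^D$ products
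\[ \prod_{s=1}^D g_s^{\,i_s}\,(g'_s)^{L-i_s}\in E_{2LD}\qquad(0\le i_s\le L) \]
have values at $J$ which are linearly independent over $\mathbb{F}_I$. As
$(L+1)^D>|\cJ_I|$, some non-trivial $\mathbb{F}_I$-linear combination of them
vanishes on all of $\cJ_I$. This combination does not vanish at $J$.

\smallskip
Let $f$ be the product of the factors from (a) over all $\pi\ne1$ and the factors
from (b) over all $I\ne\emptyset$. Then $f\in\mathbb{F}\otimes E_k$ with
$k\le(2q)!+2^{2q+1}q^2L\le C_qc^{1/9}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symmetrise}]
Let $k$ be as in Lemma~\ref{lem:separate}. Divide $2t$ vector variables into $t/q$
groups of size $2q$, and let $E$ be the span of the products of one element of
$E_k$ for each group. For $f\in E$ and a tuple $J$ of length $2t$, the polynomial
$f(J)$ lies in $V^c_\nu$. It has degree $k$ in $x_j$ if $j$ occurs in $J$, and
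degree 0 in $x_j$ otherwise.

There are $R:=c!/(c-2t)!\le c^{2t}$ such tuples. Applying Lemma~\ref{lem:separate}
to each group and multiplying, we find for each of them an element of
$\mathbb{F}\otimes E$ which is non-zero at that tuple only. Hence there exist
$f_1,\dotsc,f_R\in E$ for which the $R\times R$ matrix $(f_i(J))$ is invertible over
$\mathbb{F}$.

Let $G$ belong to the space on the left-hand side of the proposition. For each
tuple $J$, let $G_J:=\sigma G$, where $\sigma\in S_c$ is any permutation taking
$(1,\dotsc,2t)$ to $J$. This is well defined because $G$ is $S_{c-2t}$-invariant.
Each of the $R$ sums $\sum_JG_J\,f_i(J)$ lies in $V^c_{\mu+\nu}[(d^c)]^{S_c}$. If
they all vanish, then every $G_J$ is zero by invertibility. So the left-hand space
embeds in the direct sum of $R$ copies of $V^c_{\mu+\nu}[(d^c)]^{S_c}$, and the
result follows from \eqref{eqn:gay}.
\end{proof}

%-------------------------------------------------------------------------
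\section{Foulkes' inequality}\label{sec:main}

Throughout this section, $m<n\le m^2$ and $N:=mn\le m^3$. We first show that the
hypotheses of Theorem B almost always hold, and then prove Theorem B.

\subsection{Typical partitions}

\begin{lemma}\label{lem:count}
Let $Q\subseteq\{2,\dotsc,m\}$. The proportion of partitions in $\cP_m(N)$ having a
prescribed number of columns of length $q$ for each $q\in Q$ is at most
$\prod_{q\in Q}q/n$.
\end{lemma}

\begin{proof}
For $\{1\}\subseteq S\subseteq\{1,\dotsc,m\}$, let $p_S(M)$ be the number of
partitions of $M$ whose column lengths all lie in $S$. This is a non-decreasing
function of $M$, and it is zero for $M<0$. Counting boxes according to the length
of their column gives $Np_S(N)=\sum_{i\in S}\sum_{j\ge1}i\,p_S(N-ij)$. For
$q\notin S$, monotonicity now yields
\[ Np_S(N)\le m\sum_{M<N}p_S(M)\le mq\sum_{j\ge0}p_S(N-qj)=mq\,p_{S\cup\{q\}}(N). \]
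Thus $p_S(N)\le(q/n)\,p_{S\cup\{q\}}(N)$. Taking $S=\{1,\dotsc,m\}\setminus Q$ and
iterating, we get $p_S(N)\le|\cP_m(N)|\prod_{q\in Q}q/n$. The number of partitions
in the statement is $p_S(M)$ for some $M\le N$, so it is at most $p_S(N)$.
\end{proof}

\begin{proof}[Proof of Theorem A from Theorem B]
We may assume that $m$ is large in terms of $A$. Let $Q$ consist of the first
$\lceil5A/2\rceil$ integers $q\ge20$. By Lemma~\ref{lem:count}, the proportion of
partitions failing hypothesis (i) of Theorem B for every $q\in Q$ is at most
\[ \prod_{q\in Q}(nm^{-2/5}+1)\,\frac qn\le\prod_{q\in Q}2q\,m^{-2/5}=O(m^{-A}). \]

Next let $h:=\lceil m/4\rceil$ and $Q':=\{h,\dotsc,\lfloor m/2\rfloor\}$, so that
$|Q'|\ge m/5$. A partition failing hypothesis (ii) has at most $w:=4nm^{-1/3}$
columns with length in $Q'$. For any $0<y<1$, the number of families of
non-negative integers indexed by $Q'$ with sum at most $w$ is at most
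$y^{-w}(1-y)^{-|Q'|}$. Take $y=1-\frac{2m}{3n}\ge\frac13$, for which
$-\log y\le2m/n$. By Lemma~\ref{lem:count}, the proportion of partitions failing
(ii) is at most
\[ \exp\Big(\frac{2mw}{n}\Big)\Big(\frac{3n}{2m}\cdot\frac{m}{2n}\Big)^{|Q'|}
\le\exp(8m^{2/3})\Big(\frac34\Big)^{m/5}=O(m^{-A}). \]
Theorem B applies, with some $q\in Q$, to all remaining partitions.
\end{proof}

\subsection{Proof of Theorem B}
Let $q$, $\lambda$ and $h$ be as in the theorem, and set $r:=m^{2/3}$ and
$w:=nr/h\le n$. Fix a factorisation $N=cd$ with $m\le c\le n$, so that $d\ge m$. We
allow $c=m$ in order to prove positivity. All estimates below are for $m$
sufficiently large in terms of $q$, uniformly in $n$, $c$, $h$ and $\lambda$.

Let $k\le C_qm^{2/9}$ be the integer given by Proposition~\ref{prop:symmetrise},
and let $t$ be the least multiple of $q$ with $t\ge c(\log m)^2/r$. Since
$2/3-2/9=4/9>3/7$, we have
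\begin{equation}\label{eqn:kt}
2kt\le c\,m^{-3/7}\qquad\text{and}\qquad 2k\le d/4.
\end{equation}
Let $\nu$ be the rectangle with $2kt/q$ columns of length $q$. By hypothesis (i)
and \eqref{eqn:kt}, we may delete these columns from $\lambda$ and write
$\lambda=\mu+\nu$. As $q<h$, the partition $\mu$ also has at least $w$ columns with
length in $[h,m-h]$. Finally, define the weight
\[ \alpha:=\big((d-2k)^t,d^{c-t}\big),\qquad\text{of size } N-2kt=|\mu|. \]
We compare both plethysm coefficients with Kostka numbers of shape $\mu$.

\begin{lemma}\label{lem:decay}
Let $\eta\in\{\lambda,\mu\}$ and $b\in\{m,c\}$, and let $\gamma$ be a weight with
$\dim V^b_\eta\le(N+1)^{3c}K_{\eta,\gamma}$. If $\sigma\in S_b$ fixes $\gamma$ and
$|\sigma|>t$, then the trace of $\sigma$ on $V^b_\eta[\gamma]$ has absolute value at
most $c^{-3|\sigma|}K_{\eta,\gamma}$.
\end{lemma}

\begin{proof}
At least $\lceil br/h\rceil$ columns of $\eta$ have length in $[h,b-h]$, and
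$\lceil br/h\rceil\le b$. By Corollary~\ref{cor:trace}, the absolute value of the
trace is at most $3\exp(-\kappa r|\sigma|)(N+1)^{3c}K_{\eta,\gamma}$. Since
$|\sigma|>t$,
\[ \kappa r|\sigma|\ge\tfrac\kappa2\,c(\log m)^2+\tfrac\kappa2\,r|\sigma|
\ge\log3+3c\log(N+1)+3|\sigma|\log c. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:upper}
We have $a^\lambda_{(m),(n)}\le2m^{t+2kt}\,K_m(\mu)/m!$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kostka}(i), Lemma~\ref{lem:decay} applies to
$V^m_\lambda[(n^m)]$. Hence \eqref{eqn:gay} and Lemma~\ref{lem:regular}(i) give
$a^\lambda_{(m),(n)}\le2m^tK_m(\lambda)/m!$. Now use Lemma~\ref{lem:kostka}(iii).
\end{proof}

When $c>m$, we set $u:=\lceil2kt/d\rceil$. Since $c\le(m+1)(c-m)$, it follows from
\eqref{eqn:kt} that
\begin{equation}\label{eqn:u}
u-1<\tfrac12(c-m),\qquad c-u\ge m\qquad\text{and}\qquad mu\le m+2kt\le2c.
\end{equation}
By the definition of $u$, we also have
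\begin{equation}\label{eqn:size}
(c-u)\,d\le|\mu|<(c-u+1)\,d.
\end{equation}

\begin{lemma}\label{lem:lower}
We have $a^\lambda_{(c),(d)}\ge K_{\mu,\alpha}/(c^{5t}\,c!)>0$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eqn:crude}
\dim V^c_\mu\le(N+1)^{3c}K_{\mu,\alpha}.
\end{equation}
Suppose that $c>m$. By \eqref{eqn:size}, a balanced composition of $|\mu|$ with
$c-u$ parts has all its parts at least $d$, so it dominates $\alpha$. Thus
$K_{\mu,\alpha}\ge K_{c-u}(\mu)$, and \eqref{eqn:crude} follows from
Lemma~\ref{lem:kostka}(i), (ii) and \eqref{eqn:u}.

Now suppose that $c=m$. Delete the $\lambda_m$ columns of length $m$ from $\mu$,
and subtract $\lambda_m$ from each part of $\alpha$. This changes neither
$\dim V^m_\mu$ nor $K_{\mu,\alpha}$, and it replaces $d$ by $d':=d-\lambda_m$. The
columns in hypothesis (ii) show that $md'\ge hw=nr$, so $d'>r\ge2kt$. The new
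partition has at most $m-1$ parts and size $md'-2kt\ge(m-1)d'$. The previous
argument therefore applies with $d'$ in place of $d$ and with $u=1$. This proves
\eqref{eqn:crude}, and in particular $K_{\mu,\alpha}>0$.

Let $S_{c-t}$ act on $V^c_\mu[\alpha]$ by permuting the last $c-t$ vectors. By
\eqref{eqn:crude}, Lemma~\ref{lem:decay} and Lemma~\ref{lem:regular}(ii),
\[ \dim V^c_\mu[\alpha]^{S_{c-2t}}\ge\frac{K_{\mu,\alpha}}{2(2c+1)^t\,c!}
\ge\frac{K_{\mu,\alpha}}{c^{3t}\,c!}, \]
where $S_{c-2t}$ permutes the last $c-2t$ vectors. For each $1\le i\le t$, apply
the operator $x_i\cdot\partial/\partial x_{t+i}$ a total of $k$ times. Before each
application, the degree in $x_{t+i}$ exceeds the degree in $x_i$. So we obtain an
injection
\[ V^c_\mu[\alpha]\longrightarrow V^c_\mu\big[((d-k)^{2t},d^{c-2t})\big] \]
which commutes with $S_{c-2t}$. The lemma now follows from
Proposition~\ref{prop:symmetrise}.
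\end{proof}

\begin{lemma}\label{lem:gain}
If $c>m$, then $K_{\mu,\alpha}\ge\exp\big(2(c-m)m^{3/5}\big)\cdot K_m(\mu)$.
\end{lemma}

\begin{proof}
Let $m\le b\le n$. We first bound $\dim V^b_\mu$ from below. Either at least $w/2$
columns of $\mu$ have length in $[h,m/2]$, or at least $w/2$ have length in
$(m/2,m-h]$. In the first case, $\mu_i-\mu_j\ge w/2$ whenever $i\le h$ and
$m/2<j\le b$. In the second case, the same holds whenever
$i\le\lfloor m/2\rfloor+1$ and $m-h<j\le b$. In either case there are at least
$hb/2$ such pairs $(i,j)$; in the second we use $b-m+h\ge bh/m$. Each pair
contributes a factor of at least $1+w/(2n)\ge\exp(w/(4n))$ to \eqref{eqn:weyl}.
Hence $\log\dim V^b_\mu\ge rb/8$, and Lemma~\ref{lem:kostka}(i) gives
$\log K_b(\mu)\ge rb/10$.

Apply Lemma~\ref{lem:halving} to a balanced composition $\beta$ of $|\mu|$ with $b$
parts. Since $mb|\mu|+1\le m^7$, we have $Z/b\ge r/(80\log m)$. As $2/3>3/5$,
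halving some part of $\beta$ gives $\beta^*$ with
\begin{equation}\label{eqn:step}
K_{\mu,\beta^*}\ge\Gamma\cdot K_b(\mu),\qquad\text{where }\Gamma:=\exp(4m^{3/5}).
\end{equation}
In particular, $K_{b+1}(\mu)\ge\Gamma\cdot K_b(\mu)$.

Now take $b=c-u$. We claim that $\alpha\trianglelefteq\beta^*$. By
\eqref{eqn:size}, the parts of $\beta$ lie between $d$ and $3d/2$. So $\beta^*$ has
$b+1$ parts, of which $b-1$ are at least $d$ and the smallest is at most
$3d/4\le d-2k$. For $i\le b-1$, the $i$ largest parts of $\beta^*$ sum to at least
$id$, which bounds the corresponding sum for $\alpha$. The $b$ largest parts of
$\beta^*$ sum to at least $|\mu|-(d-2k)$, which bounds the corresponding sum for
$\alpha$ because $b<c$. For $i>b$ the sum is $|\mu|$. This proves the claim.

By \eqref{eqn:dominance} and \eqref{eqn:step}, we conclude that
\[ K_{\mu,\alpha}\ge\Gamma\cdot K_{c-u}(\mu)\ge\Gamma^{\,c-u-m+1}K_m(\mu), \]
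and the exponent is at least $(c-m)/2$ by \eqref{eqn:u}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma~\ref{lem:lower} with $c=m$ shows that $a^\lambda_{(m),(n)}>0$. For $c>m$,
Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:gain} give
\[ \frac{a^\lambda_{(c),(d)}}{a^\lambda_{(m),(n)}}
\ge\frac{m!}{c!}\cdot\frac{\exp\big(2(c-m)m^{3/5}\big)}{2c^{5t}\,m^{t+2kt}}
\ge\frac{\exp\big(2(c-m)m^{3/5}\big)}{c^{\,c-m+9kt}}. \]
By \eqref{eqn:kt} and $c\le(m+1)(c-m)$, we have $kt\le(c-m)m^{4/7}$. Also
$\log c\le2\log m$ and $4/7<3/5$. The last denominator is therefore at most
$\exp\big((c-m)m^{3/5}\big)$, and the theorem follows.
\end{proof}

\begin{remark}
Hypothesis (ii) of Theorem B is automatic when the multiplicity is large: for
large $m$, it holds whenever $a^\lambda_{(m),(n)}\ge\exp(nm^{7/10})$.

To see this, suppose that (ii) fails, and sort the columns of $\lambda$ by the
value of $\min\{j,m-j\}$, where $j$ is the length. The columns with value less than
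$\lceil r\rceil$ form a partition $\eta$ with $\dim V^m_\eta\le(N+1)^{2rm}$, by
\eqref{eqn:weyl}. For each $h=2^i\lceil r\rceil\le m/2$, fewer than $nr/h$ columns
have value in $[h,2h)$, and each of these labels an exterior power of dimension at
most $m^{2h}$. Since $\dim V^m_{\eta+\eta'}\le\dim V^m_\eta\cdot\dim V^m_{\eta'}$,
we obtain
\[ a^\lambda_{(m),(n)}\le\dim V^m_\lambda\le\exp\big(O(nr\log^2m)\big)<\exp(nm^{7/10}). \]
So in the setting of Theorem B, a counterexample to \eqref{eqn:foulkes} which
satisfies (i) must have multiplicity less than $\exp(nm^{7/10})$.\hfill$\lozenge$
\end{remark}

Hypothesis (i) was used only to supply the columns needed in
Proposition~\ref{prop:symmetrise}, and we end by conjecturing that it is
unnecessary.

\begin{conjecture}
For all sufficiently large $m$, the conclusion of Theorem B holds under hypothesis
\textup{(ii)} alone.
\end{conjecture}

%-------------------------------------------------------------------------
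\begin{thebibliography}{99}

\bibitem{AGL} N.~Avni, I.~Glazer and M.~Larsen, Fourier and small ball estimates
for word maps on unitary groups, arXiv:2402.11108.

\bibitem{BP} C.~Bowman and R.~Paget, The partition algebra and the plethysm
coefficients I: stability and Foulkes' conjecture, arXiv:1809.08128.

\bibitem{Brion} M.~Brion, Stable properties of plethysm: on two conjectures of
Foulkes, \emph{Manuscripta Math.} \textbf{80} (1993), 347--371.

\bibitem{CE} Character estimates in compact Lie groups and $L^q$-mixing of word
measures, preprint, arXiv:2612.09211.

\bibitem{CIM} M.-W.~Cheung, C.~Ikenmeyer and S.~Mkrtchyan, Symmetrizing tableaux
and the 5th case of the Foulkes conjecture, \emph{J. Symbolic Comput.} \textbf{80}
(2017), 833--843.

\bibitem{DS} S.~C.~Dent and J.~Siemons, On a conjecture of Foulkes,
\emph{J. Algebra} \textbf{226} (2000), 236--249.

\bibitem{EPW} A.~Evseev, R.~Paget and M.~Wildon, Character deflations and a
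generalization of the Murnaghan--Nakayama rule, \emph{J. Group Theory} \textbf{17}
(2014), 1035--1070.

\bibitem{Foulkes} H.~O.~Foulkes, Concomitants of the quintic and sextic up to
degree four in the coefficients of the ground form, \emph{J. London Math. Soc.}
\textbf{25} (1950), 205--209.

\bibitem{Fulton} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem{Gay} D.~A.~Gay, Characters of the Weyl group of $SU(n)$ on zero weight
spaces and centralizers of permutation representations, \emph{Rocky Mountain J.
Math.} \textbf{6} (1976), 449--455.

\bibitem{Harman} N.~Harman, Representations of monomial matrices and restriction
from $GL_n$ to $S_n$, arXiv:1804.04702.

\bibitem{Howe} R.~Howe, $(\GL_n,\GL_m)$-duality and symmetric plethysm,
\emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{97} (1987), 85--109.

\bibitem{Ik} C.~Ikenmeyer, On McKay's propagation theorem for the Foulkes
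conjecture, arXiv:1509.04957.

\bibitem{KM} T.~Kahle and M.~Micha{\l}ek, Plethysm and lattice point counting,
arXiv:1408.5708.

\bibitem{Ku} T.~Kuppel, Asymptotics of plethysm, arXiv:2509.06424.

\bibitem{LO} S.~Law and Y.~Okitani, On plethysms and Sylow branching coefficients,
arXiv:2110.14552.

\bibitem{Man} L.~Manivel, Gaussian maps and plethysm, in \emph{Algebraic geometry
(Catania, 1993/Barcelona, 1994)}, Lecture Notes in Pure and Appl. Math.
\textbf{200}, Dekker, 1998, 91--117.

\bibitem{McK} T.~McKay, On plethysm conjectures of Stanley and Foulkes,
\emph{J. Algebra} \textbf{319} (2008), 2050--2071.

\bibitem{Meckes} E.~S.~Meckes, \emph{The random matrix theory of the classical
compact groups}, Cambridge University Press, 2019.

\bibitem{MN} J.~M\"uller and M.~Neunh\"offer, Some computations regarding Foulkes'
conjecture, \emph{Experiment. Math.} \textbf{14} (2005), 277--283.

\bibitem{O1} OpenAI, Foulkes' conjecture for the sixth symmetric power, preprint
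(2026), \url{https://github.com/openai/math}.

\bibitem{O2} OpenAI, Quadratic stabilization of the canonical Foulkes--Howe map,
preprint (2026), \url{https://github.com/openai/math}.

\bibitem{T} R.~M.~Thrall, On symmetrized Kronecker powers and the structure of the
free Lie ring, \emph{Amer. J. Math.} \textbf{64} (1942), 371--388.

\bibitem{V} R.~Vessenes, Generalized Foulkes' conjecture and tableaux construction,
\emph{J. Algebra} \textbf{277} (2004), 579--614.

\end{thebibliography}

\end{document}
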